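# Approximately EFX and PO Allocations for Chores with Separated Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

We study allocations of indivisible chores that are approximately EFX and exactly Pareto optimal (PO). Lin, Wu and Zhou (2025) compute $(2-1/k)$-EFX and PO allocations when every cost is $1$ or $k$. We prove a guarantee that restricts neither the number of agents, nor the number of cost values, nor their range. If all costs are positive and any two distinct costs of the same agent differ by a factor of at least $1+\varepsilon$, then a $(4+2/\varepsilon)$-EFX and PO allocation exists. Our theorem also gives $6$-EFX and PO allocations for all factored, weakly lexicographic and personalized bi-valued instances. No finite ratio is possible with fractional Pareto optimality, so the result cannot come from a market equilibrium of all the agents. We use a fixed point that also determines which agents leave the market with one expensive chore each.

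## 1 Introduction

A set $M$ of $m$ indivisible chores is to be allocated to a set $N$ of $n$ agents with additive costs. An allocation is envy-free up to one item (EF1) if each agent stops envying after dropping a suitable chore. It is envy-free up to any item (EFX) if dropping any of her chores suffices. It is Pareto optimal (PO) if no reallocation helps some agent and hurts none. A central question is how much fairness can be guaranteed together with Pareto optimality.

For EF1 the question is settled. Mahara [11] showed that EF1 is always compatible with fractional Pareto optimality (fPO), which is stronger than PO. Exact EFX, on the other hand, can be unattainable even without efficiency, as shown by He and Tao [7]. Garg and Murhekar [4] proved that $2$-EFX allocations always exist. They start from Mahara's allocation and swap bundles between agents, and these swaps need not preserve Pareto optimality.

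The constant guarantees for EFX and PO that we are aware of require at most two cost values or at most two types of chores. For bi-valued instances, Garg, Murhekar and Qin [6] obtained $3$-EFX and PO. Lin, Wu and Zhou [9] improved the ratio to $2-1/k$ for costs in $\{1,k\}$, and to $1$ for $k=2$. Exact EFX and PO allocations also exist for binary costs [16], for three bi-valued agents [5], and for two types of chores with positive costs [2]. They can fail to exist for bi-valued instances with more agents [7]. Lin, Wu and Zhou close by asking which kind of equilibrium is best suited to approximating EFX together with PO. We propose one that works for any number of cost values.

### 1.1 Our Results and Techniques

Throughout, costs are strictly positive. Informally, a cost function is *$\varepsilon$-separated* if a chore, together with extras worth less than an $\varepsilon$ fraction of it, is still cheaper than every more expensive chore (Definition 2.3). This holds, for example, if distinct costs differ by a factor of at least $1+\varepsilon$. Different agents may have unrelated values and unrelated rankings.

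**Result 1** (Theorem 4.3). *Every $\varepsilon$-separated instance admits a $(4+2/\varepsilon)$-EFX and PO allocation. In particular, every factored, weakly lexicographic or personalized bi-valued instance admits a $6$-EFX and PO allocation.*

The algorithms of [6, 9] certify efficiency by a market equilibrium, so their allocations are fPO. This approach cannot give Result 1, because no finite ratio is compatible with fPO, even for two agents and three chores (Example 2.5). An agent who holds a very expensive chore must be relieved of everything else, including work that she does more efficiently than anyone else.

We therefore let some agents leave the market, each taking one *reserved* chore. Two requirements conflict. The chores left in the market must be small compared with the earnings, while the reserved chores must be large compared with the earnings. Removing one agent can change the payments drastically, so we choose the number of reserved chores and the payments simultaneously. This step needs no separation.

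**Result 2** (Theorem 3.2). *For every instance with $m>n\ge2$ and every $\theta>1$, there is an integral equilibrium among a subset of the agents, with one reserved chore for each remaining agent. Every market bundle costs at least $1$ to the other market agents, and pays at most $2$ apart from one chore. A threshold separates the payments of these chores from those of the reserved chores. It equals $\theta$ unless only one agent remains in the market.*

The proof withdraws the agents in a fixed order, so that at a fixed point at most one agent is partly withdrawn. We evaluate her bundle by what it would cost the rest of the market. If it is cheap, the market absorbs it. If it is expensive, she stays, and one reserved chore returns along an augmenting path. Separation then ensures that no Pareto improvement can hand market chores to an agent outside the market.

Our results fall short of a constant ratio for *all* positive additive instances, since the bound deteriorates as $\varepsilon\to0$. They are existence results, and for $\{1,k\}$-instances the ratio of [9] is better.

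Several ingredients come from earlier work. Applying a fixed-point theorem to the agents' weights is due to Mahara [11]. Giving expensive chores as singletons, and reassigning them by a minimum-cost matching, appear in [6]; see also [4, 9]. Rounding along sorted prefixes goes back to Shmoys and Tardos [15], and we use the decomposition theorem of Budish et al. [1].

### 1.2 Other Related Work

**EFX for chores.** Exact EFX allocations exist when $m\le2n$ [8] and for four bi-valued agents [7]. Constant approximations without an efficiency guarantee can be computed in polynomial time [12, 13].

**Fairness with efficiency.** Shah [14] showed that computing an EF1 and fPO allocation of chores is PPAD-complete, and gave algorithms for approximate versions. Ebadian, Peters and Shah [3] studied bi-valued, factored and weakly lexicographic preferences for EF1 and maximin shares. For goods with positive values, Mahabadi, Ramakrishnan and Tarnawski [10] showed that EFX and PO are incompatible, and asked whether some constant approximation is compatible with PO.

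## 2 Preliminary

Let $N=\{1,\dots,n\}$. Agent $i$ has cost $c_i(e)>0$ for each item $e\in M$, and $c_i(S)=\sum_{e\in S}c_i(e)$. We write $S+e$ for $S\cup\{e\}$ and $S-e$ for $S\setminus\{e\}$. An allocation $\mathbf X=(X_1,\dots,X_n)$ is a partition of $M$ into possibly empty bundles.

**Definition 2.1** ($\beta$-EFX). An allocation $\mathbf X$ is *$\beta$-EFX* if $c_i(X_i-e)\le\beta\cdot c_i(X_j)$ for all agents $i\ne j$ and all $e\in X_i$.

**Definition 2.2** (PO and fPO). An allocation $\mathbf Y$ *dominates* $\mathbf X$ if $c_i(Y_i)\le c_i(X_i)$ for all $i$, with at least one strict inequality. An allocation is *PO* if no allocation dominates it. It is *fPO* if no fractional allocation dominates it.

**Definition 2.3** (Separated Instances). Let $\varepsilon>0$. An instance is *$\varepsilon$-separated* if, for every agent $i$, all items $e,f$ and every $S\subseteq M-e$,
$$c_i(e)<c_i(f)\ \text{ and }\ c_i(S)<\varepsilon\, c_i(e)\quad\Longrightarrow\quad c_i(S+e)<c_i(f).$$

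All three definitions are unaffected by rescaling an agent's costs.

A cost function is *factored* if each of its values is an integer multiple of the next smaller value. It is *weakly lexicographic* if each item costs more than all strictly cheaper items together. An instance is *personalized bi-valued* if each agent has at most two cost values, which may depend on the agent.

**Lemma 2.4.** *If $c_i(e)<c_i(f)$ always implies $c_i(f)\ge(1+\varepsilon)c_i(e)$, then the instance is $\varepsilon$-separated. Factored, weakly lexicographic and personalized bi-valued instances are $1$-separated.*

*Proof.* Take $i,e,f,S$ satisfying the hypothesis of Definition 2.3. For the first statement, $c_i(S+e)<(1+\varepsilon)c_i(e)\le c_i(f)$. With $\varepsilon=1$ this covers factored costs.

Now let $\varepsilon=1$, so that each item of $S$ is cheaper than $e$. For weakly lexicographic costs, every item of $S+e$ is cheaper than $f$, and hence $c_i(S+e)<c_i(f)$. For bi-valued costs, $e$ is a cheapest item, so $S=\emptyset$. ∎

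Exact EFX is known to conflict with fPO, and with PO when zero costs are allowed [5, 16]. The following example shows that both conflicts persist for every approximation ratio, even in $1$-separated instances.

**Example 2.5.** There are two agents and three items $h,t_1,t_2$. Both agents have cost $K>3$ for $h$. Item $t_i$ costs $1$ to agent $i$ and $2$ to the other agent.

Consider an fPO allocation, and assume by symmetry that agent $1$ holds $h$. If agent $2$ held $t_1$, then agent $1$ could take $t_1$ in exchange for a $1/K$ fraction of $h$, which would be a Pareto improvement. So agent $1$ holds $t_1$. Then $c_1(X_1-t_1)\ge K$ and $c_1(X_2)\le2$, so the ratio is at least $K/2$.

If $t_i$ instead costs $0$ to agent $i$, then PO alone forces $t_i\in X_i$, and the ratio is again at least $K/2$.

We use two standard tools.

**Kakutani's theorem.** A correspondence from a nonempty compact convex subset of a Euclidean space to itself has a fixed point if it has a closed graph and nonempty convex values.

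**Bihierarchy rounding** ([1, Theorem 1]). Let $x$ be a real matrix, and let $\mathcal H$ be a family of sets of its entries that contains all singletons and is the union of two laminar families. Then there is a random integer matrix with expectation $x$ such that, in every outcome, the sum over each set of $\mathcal H$ is the floor or the ceiling of the corresponding sum in $x$.

## 3 Equilibria with Reserved Chores

In this section the positive costs are arbitrary. We first state the object to be constructed.

**Definition 3.1** (Reserved Equilibrium). Let $\theta>1$. A *$\theta$-reserved equilibrium* consists of

- a nonempty set $P\subseteq N$ of *market agents*, with a positive rescaling of their costs;
- a set $R\subseteq M$ of $n-|P|$ *reserved items*;
- a partition $(X_i)_{i\in P}$ of $M\setminus R$;
- a threshold $\Theta\ge\theta$, with $\Theta=\theta$ if $|P|\ge2$.

With the rescaled costs and the payments $p(e)=\min_{i\in P}c_i(e)$, we require:

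- **(E1)** $c_i(e)=p(e)$ for all $i\in P$ and $e\in X_i$;
- **(E2)** $c_i(X_j)\ge1$ for all distinct $i,j\in P$;
- **(E3)** each $X_i$ contains an item $e_i$ with $p(e_i)\le\Theta$ and $p(X_i-e_i)\le2$;
- **(E4)** $p(e)\ge\Theta$ for all $e\in R$.

Condition (E1) is the usual minimum pain-per-buck condition, imposed on the market agents only.

**Theorem 3.2.** *If $m>n\ge2$ and $\theta>1$, then a $\theta$-reserved equilibrium exists.*

**High Level Idea.** A parameter $s\in[0,n-1]$ records how many agents have been withdrawn. While $s$ moves from $a-1$ to $a$, the $a$-th most expensive item is first moved gradually to the reserve. Then the budget of agent $a$ falls to zero, and finally she is excluded from the market. We increase $s$ when that item pays more than $\theta$ times the common earning, and decrease $s$ when it pays less. Earnings are measured by a smoothed count of *whole* items, which lets us round without lowering any agent's earning.

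### 3.1 The Fractional Market

**Budgets.** For $s\in[0,n-1]$ and $i\in N$, let
$$b_i(s)=\min\{1,\ 3(i-s)-1\}.$$
Write $b_i^+=\max\{b_i,0\}$ and $b_i^-=\max\{-b_i,0\}$. For $s>0$, write $a=\lceil s\rceil$ and $s=a-1+\varphi$ with $\varphi\in(0,1]$. We call $a$ the *boundary agent*. Then
$$b_i<0\ \text{ for } i<a,\qquad b_a=\min\{1,2-3\varphi\},\qquad b_i=1\ \text{ for } i>a. \tag{1}$$
For $s=0$, every $b_i$ equals $1$. The *reserved mass* is $d(0)=0$ and
$$d(s)=a-1+\min\{1,3\varphi\}\qquad (s>0).$$
The functions $b_i$ and $d$ are continuous, and $b_n=1$ throughout.

**Payments.** Let $\Delta=\{\tau\in\mathbb R_{\ge0}^N:\sum_i\tau_i=1\}$. For $\tau\in\Delta$, define
$$p(e)=\Big(\max_{i\in N}\frac{\tau_i}{c_i(e)}\Big)^{-1}=\min_{i:\,\tau_i>0}\frac{c_i(e)}{\tau_i}.$$
The payments are positive and continuous in $\tau$. Let $p_{(1)}\ge\dots\ge p_{(m)}$ be their sorted values.

**Fractional allocations.** We represent the reserve by an additional row $0$. Let $\mathcal X$ be the polytope of nonnegative matrices $x=(x_{ie})$, with rows $i\in N\cup\{0\}$ and columns $e\in M$, in which each column sums to $1$. Let $F(\tau,s)$ consist of those $x\in\mathcal X$ that satisfy:

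- **(F1)** if $i\in N$ and $x_{ie}>0$, then $\tau_i\,p(e)=c_i(e)$;
- **(F2)** $\sum_e x_{0e}=d(s)$;
- **(F3)** if $x_{0e}>0$ and $x_{0f}<1$, then $p(e)\ge p(f)$.

Conditions (F2) and (F3) say that row $0$ has maximum payment among rows of mass $d(s)$. Hence $F(\tau,s)$ is nonempty and convex. Each condition is preserved under limits, so $F$ has a closed graph. By (F1), an agent with $\tau_i=0$ receives nothing.

**Earnings.** Fix $\eta=1/(2nm)$, and define a smoothed floor function on $[0,\infty)$ by
$$\psi(z)=\sum_{t=1}^{\infty}\min\Big\{1,\ \max\Big\{0,\ \frac{z-t+\eta}{\eta}\Big\}\Big\}.$$
It is continuous and nondecreasing, and
$$\lfloor z\rfloor\le\psi(z)\le\lfloor z+\eta\rfloor. \tag{2}$$
For $x\in\mathcal X$, $\tau\in\Delta$ and $y>0$, let
$$g_i(y)=\sum_{e:\,p(e)\ge y}x_{ie},\qquad L_i=\int_0^\infty\psi(g_i(y))\,dy,\qquad \ell=\frac{\sum_{i\in N}L_i}{\sum_{i\in N}b_i^+(s)}.$$
We call $L_i$ the *earning* of agent $i$, and $\ell$ the *level*.

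The earnings are continuous in $(\tau,x)$. Indeed, the integrands are uniformly bounded and vanish outside a fixed bounded interval. Along a convergent sequence they converge at every $y$ other than the finitely many limiting payments. The level is then continuous in $(\tau,s,x)$, since its denominator is at least $1$.

### 3.2 The Fixed Point

To compare the reserved payments with the level, define
$$\Pi(\tau,s)=\begin{cases}\{p_{(1)}\}&\text{if } s=0,\\ \{p_{(\lceil s\rceil)}\}&\text{if } s \text{ is not an integer},\\ [\,p_{(s+1)},\,p_{(s)}\,]&\text{if } s\in\{1,\dots,n-1\}.\end{cases}$$
This correspondence has nonempty convex values and a closed graph.

**Lemma 3.3.** *There exist $\tau\in\Delta$, $s\in[0,n-1]$, $x\in F(\tau,s)$ and $\pi\in\Pi(\tau,s)$ with the following properties.*

1. *If $b_i<0$, then $\tau_i=0$. If $b_i\ge0$, then $L_i=b_i\ell$.*
2. *We have $\ell>0$. Consequently, $\tau_i>0$ whenever $b_i>0$.*
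3. *We have $\pi\le\theta\ell$ if $s=0$, $\ \pi=\theta\ell$ if $0<s<n-1$, and $\pi\ge\theta\ell$ if $s=n-1$.*

*Proof.* Define the excess of agent $i$ by
$$D_i=L_i-b_i^+\ell+b_i^-.$$
Map each $(\tau,s,x)\in\Delta\times[0,n-1]\times\mathcal X$ to the set of triples $(\tau',s',x')$ such that

- $\tau'\in\Delta$ is supported on the agents of minimum excess;
- $s'$ is the projection of $s+\pi-\theta\ell$ onto $[0,n-1]$, for some $\pi\in\Pi(\tau,s)$;
- $x'\in F(\tau,s)$.

The three factors are nonempty and convex, and they have closed graphs. Kakutani's theorem gives a fixed point $(\tau,s,x)$. Property 3 follows from the condition on $s$.

Let $A=\{i:b_i\ge0\}$, which contains agent $n$. By the definition of $\ell$,
$$\sum_{i\in A}D_i=-\sum_{i\notin A}L_i\le0.$$
Thus the minimum excess is at most $0$. Each $i\notin A$ has $D_i\ge b_i^->0$, so $\tau_i=0$ and $L_i=0$. It follows that $\sum_{i\in A}D_i=0$.

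Consider $i\in A$. If $\tau_i>0$, then $D_i$ is the minimum excess, so $D_i\le0$. If $\tau_i=0$, then $L_i=0$ and $D_i=-b_i\ell\le0$. As these nonpositive numbers sum to zero, they all vanish. This proves Property 1.

The agents of $A$ hold total mass $m-d(s)$. For $s=0$ this exceeds $|A|=n$. For $s>0$ it is at least $m-a\ge n-a+1\ge|A|$, by (1). So some agent holds mass at least $1$. Her earning is positive by (2), and hence $\ell>0$. Finally, $b_i>0$ implies $L_i>0$, and therefore $\tau_i>0$. ∎

Fix such a point for the rest of the section. Divide all payments and $\pi$ by $\ell$, and divide $c_i$ by $\tau_i\ell$ for each agent with $\tau_i>0$. After this rescaling,
$$p(e)=\min_{i:\,\tau_i>0}c_i(e),\qquad L_i=b_i^+\le1, \tag{3}$$
and $x_{ie}>0$ implies $c_i(e)=p(e)$ for every $i\in N$.

### 3.3 Rounding

**Lemma 3.4.** *There is a partition of $M$ into $R,X_1,\dots,X_n$ with the following properties.*

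1. *If $e\in X_i$, then $x_{ie}>0$. If $e\in R$, then $x_{0e}>0$.*
2. *The set $R$ consists of $\lfloor d(s)\rfloor$ or $\lceil d(s)\rceil$ items of highest payment.*
3. *For every agent $i$, we have $p(X_i)\ge L_i$. If $X_i\ne\emptyset$ and $e_i$ is an item of highest payment in $X_i$, then $p(X_i-e_i)\le L_i$.*

*Proof.* Apply bihierarchy rounding to $x$. The first laminar family consists of the columns and the singletons. The second consists of the sets $\{(i,e):p(e)\ge y\}$, over all rows $i$ and all $y>0$.

Every outcome is a partition satisfying Property 1, with $|R|\in\{\lfloor d(s)\rfloor,\lceil d(s)\rceil\}$. If $e\in R$ and $f\notin R$, then $x_{0e}>0$ and $x_{0f}<1$. So (F3) gives Property 2.

Let $G_i(y)$ be the number of items in $X_i$ with payment at least $y$. It equals $\lfloor g_i(y)\rfloor$ or $\lceil g_i(y)\rceil$, and has expectation $g_i(y)$. The event $G_i(y)<\lfloor g_i(y)+\eta\rfloor$ can occur only when the fractional part of $g_i(y)$ is at least $1-\eta$, and it then has probability at most $\eta$. There are at most $nm$ distinct events of this form, and $nm\eta<1$. We may therefore choose an outcome in which none occurs.

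For this outcome, (2) gives
$$\max\{G_i(y)-1,0\}\le\lfloor g_i(y)\rfloor\le\psi(g_i(y))\le G_i(y)\qquad\text{for all } i\in N,\ y>0.$$
The integral of $G_i$ is $p(X_i)$. For a nonempty bundle, the integral of $\max\{G_i-1,0\}$ is $p(X_i-e_i)$. Integrating over $y$ proves Property 3. ∎

### 3.4 The Boundary Agent

It remains to decide whether agent $a$ belongs to the market.

*Proof of Theorem 3.2.* Take the partition from Lemma 3.4. By (3), every agent satisfies (E1), and her bundle pays at most $1$ apart from its highest-paying item. Every agent with $b_i=1$ has $p(X_i)\ge1$.

If $s=0$, then $R=\emptyset$, all budgets are $1$, and all payments are at most $\pi\le\theta$. We take $P=N$ and $\Theta=\theta$.

Assume now that $s>0$, and put $\Theta=\pi$. Then $\Theta=\theta$, except possibly when $s=n-1$, where $\Theta\ge\theta$. By the definition of $\Pi$,
$$p_{(a+1)}\le\Theta\le p_{(a)},\qquad\text{and}\qquad p_{(a)}=\Theta=\theta\ \text{ if } s \text{ is not an integer}. \tag{4}$$
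The agents $i<a$ have $\tau_i=0$ and hold nothing. The agents of $Q=\{a+1,\dots,n\}$ have $b_i=1$ and $\tau_i>0$. Define
$$q(e)=\min_{j\in Q}c_j(e)\ge p(e).$$
Since $a-1<d(s)\le a$, the size of $R$ is $a-1$ or $a$. There are three cases.

**Case 1: $|R|=a-1$.** Then $d(s)<a$, so $\varphi<1/3$. Thus $s$ is not an integer and $b_a=1$. Take $P=Q\cup\{a\}$. By (4), the items of $R$ pay at least $\theta$ and all other items pay at most $\theta$. Every market bundle pays at least $1$, so (E1)–(E4) hold.

In the remaining two cases $|R|=a$. By (4), the items of $R$ pay at least $\Theta$ and all other items pay at most $\Theta$.

**Case 2: $|R|=a$ and $q(X_a)<1$.** Take $P=Q$, so that the new payments are $q$. Give each $e\in X_a$ to an agent $j\in Q$ with $c_j(e)=q(e)$.

On the items already held by $Q$ we have $q=p$, so (E1) and (E2) hold. Each agent receives additional payment less than $1$. This gives (E3), where $e_i$ is the highest-paying item of her old bundle. Condition (E4) follows from $q\ge p$.

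If $s=n-1$, then $b_a<0$ and $X_a=\emptyset$. So we are in this case, and $|P|=1$. This is the only situation in which $\Theta$ can exceed $\theta$.

**Case 3: $|R|=a$ and $q(X_a)\ge1$.** Since $X_a\ne\emptyset$, we have $\tau_a>0$ and hence $b_a\ge0$. So $s$ is not an integer, and $p_{(a)}=\Theta=\theta$. Take $P=Q\cup\{a\}$, whose payments are $p$.

Conditions (E1)–(E4) hold. For (E2), note that $X_a$ costs at least $q(X_a)\ge1$ to each agent of $Q$. However, $R$ has one item too many, and we must return one to the market.

Call an item *large* if its payment exceeds $1$. Each agent holds mass less than $1$ of large items in $x$. Otherwise $g_i(y)\ge1$ up to some $y>1$, which would give $L_i>1$. Also, each $X_i$ contains at most one large item, because the rest of the bundle pays at most $1$. All items of $R$ are large. Let $k$ be the number of large items outside $R$.

Consider the bipartite graph between $P$ and the items with payment in $(1,\theta]$, with an edge $(i,e)$ whenever $c_i(e)=p(e)$. The $k$ large items outside $R$, paired with their holders, form a matching $\mu$ in this graph. We claim that $\mu$ is not maximum.

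At most $a-1$ items pay more than $p_{(a)}=\theta$. Since $d(s)>a-1$, condition (F3) places all of them entirely in row $0$. There are $k+a$ large items, and row $0$ has mass at most $a$. Therefore $x$ induces a fractional matching of size at least $k$ in the graph.

The set $R$ contains an item $z$ with payment $\theta$. Since $x_{0z}>0$, this item is not saturated in the fractional matching. It has a neighbor in $P$, and no agent is saturated. Increasing the value on that edge slightly gives a fractional matching of size greater than $k$. The bipartite matching polytope is integral, so the claim follows.

Hence $\mu$ has an augmenting path. It starts at an item $z'\in R$ and ends at an agent who holds no large item. Reassign the items along this path, and remove $z'$ from $R$. Now $|R|=a-1=n-|P|$, and (E1) and (E4) still hold.

Every agent whose bundle changed now holds a large item with payment at most $\theta$, so (E2) is preserved. Each intermediate agent on the path replaced her large item, and the rest of her bundle still pays at most $1$. The last agent previously had no large item, so her old bundle pays at most $1+1=2$. This gives (E3). ∎

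## 4 $(4+2/\varepsilon)$-EFX and PO Allocations for Separated Instances

We now give each agent outside the market one item. Fairness follows directly from Definition 3.1, so the main task is to prove Pareto optimality.

### 4.1 Properties of the Equilibrium

Fix an $\varepsilon$-separated instance with $m>n\ge2$, a number $\theta>2+2/\varepsilon$, and a $\theta$-reserved equilibrium. Let
$$B=\{e\in M:p(e)\ge\Theta\},\qquad P_1=\{i\in P:p(e_i)=\Theta\},\qquad W=P_1\cup(N\setminus P).$$
Since $\Theta>2$, conditions (E3) and (E4) give $B=R\cup\{e_i:i\in P_1\}$. In particular, $|B|=|W|$.

The next lemma is the only place where separation is used.

**Lemma 4.1.** *Let $i\in P$, and let $Y$ be a bundle with $c_i(Y)\le c_i(X_i)$. Then $|Y\cap B|\le1$. If $h\in Y\cap B$, then $i\in P_1$ and $c_i(h)=\Theta$.*

*Proof.* Every item of $B$ costs agent $i$ at least $\Theta$, while $c_i(X_i)\le\Theta+2<2\Theta$. This proves the first statement.

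For $h\in Y\cap B$, we have
$$c_i(e_i)\le\Theta\le c_i(h)\le c_i(X_i)\le c_i(e_i)+2.$$
Thus $c_i(e_i)\ge\theta-2>2/\varepsilon$, and so
$$c_i(X_i-e_i)\le2<\varepsilon\,c_i(e_i).$$
If $c_i(e_i)<c_i(h)$, then separation with $S=X_i-e_i$ gives $c_i(X_i)<c_i(h)$, a contradiction. Hence $c_i(e_i)=\Theta=c_i(h)$. ∎

### 4.2 The Reallocation

Call a bijection $\sigma:W\to B$ *admissible* if $c_i(\sigma(i))=\Theta$ for every $i\in P_1$. One exists: each $i\in P_1$ keeps $e_i$, and $R$ is distributed arbitrarily among $N\setminus P$.

Choose an admissible $\sigma$ minimizing $\sum_{i\in N\setminus P}c_i(\sigma(i))$, and define
$$X_i^*=\begin{cases}X_i&\text{if } i\in P\setminus P_1,\\ X_i-e_i+\sigma(i)&\text{if } i\in P_1,\\ \{\sigma(i)\}&\text{if } i\in N\setminus P.\end{cases}$$
Every market agent has $c_i(X_i^*)=c_i(X_i)$.

**Lemma 4.2.** *The allocation $\mathbf X^*$ is PO.*

*Proof.* Let $\mathbf Y$ be an allocation with $c_i(Y_i)\le c_i(X_i^*)$ for all $i$. We show that equality holds for every agent.

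By Lemma 4.1, all items of $B$ are held by agents of $W$ in $\mathbf Y$. Moreover, each agent of $P_1$ holds at most one of them, at cost $\Theta$. Define $f:W\to W$ by letting $f(i)$ be the agent who holds $\sigma(i)$ in $\mathbf Y$.

*Step 1: $f$ is a bijection.* Suppose otherwise, and iterate $f$ from an agent outside its image. The sequence enters a cycle at an agent $u$ with at least two preimages. Then $Y_u$ contains two items of $B$, so $u\notin P$.

Modify $\sigma$ by giving $\sigma(i)$ to $f(i)$ for every $i$ on this cycle. Each agent on the cycle receives an item of her bundle in $\mathbf Y$. The new bijection is therefore admissible, and no agent outside $P$ has a higher cost. Since costs are positive and $|Y_u|\ge2$, the new item of $u$ costs her strictly less than $c_u(Y_u)\le c_u(\sigma(u))$. This contradicts the choice of $\sigma$.

*Step 2: agents outside the market.* By Step 1, each $i\in W$ holds exactly one item $\sigma'(i)$ of $B$ in $\mathbf Y$, and $\sigma'$ is admissible. For $i\notin P$,
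$$c_i(\sigma'(i))\le c_i(Y_i)\le c_i(\sigma(i)).$$
By the choice of $\sigma$, all these inequalities are equalities. Positivity of the costs then gives $Y_i=\{\sigma'(i)\}$.

*Step 3: market agents.* By Step 2, the market agents hold all of $M\setminus B$ in $\mathbf Y$. Each agent of $P_1$ also holds one item of $B$, at cost $\Theta$. Therefore
$$\sum_{i\in P}c_i(Y_i)\ \ge\ |P_1|\cdot\Theta+p(M\setminus B)\ =\ \sum_{i\in P}c_i(X_i^*),$$
where the equality follows from (E1). No market agent is worse off in $\mathbf Y$, so none is better off. ∎

We can now prove the main result, with a fairness guarantee slightly stronger than approximate EFX.

**Theorem 4.3.** *Every $\varepsilon$-separated instance with positive additive costs has a PO allocation $\mathbf X$ in which each agent $i$ either holds at most one item, or satisfies*
$$c_i(X_i)\le\Big(4+\frac2\varepsilon\Big)\cdot c_i(X_j)\qquad\text{for all } j\ne i.$$
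*In particular, $\mathbf X$ is $(4+2/\varepsilon)$-EFX and PO.*

*Proof.* The case $n=1$ is trivial.

If $m\le n$, choose any set $W$ of $m$ agents, and assign the items to them by a bijection of minimum total cost. An agent with an empty bundle cannot receive an item in a Pareto improvement. Steps 1 and 2 of Lemma 4.2, with $B=M$ and no market agents, show that this allocation is PO.

Now let $m>n\ge2$ and $\theta>2+2/\varepsilon$, and consider $\mathbf X^*$. It is PO by Lemma 4.2, and each agent outside $P$ holds one item.

Take $i\in P$ and $j\ne i$. We have $c_i(X_i^*)\le\Theta+2$. If $j\in W$, then $X_j^*$ contains an item of $B$, so
$$\frac{c_i(X_i^*)}{c_i(X_j^*)}\le\frac{\Theta+2}{\Theta}\le2.$$
If $j\notin W$, then $j\in P$, so $|P|\ge2$ and $\Theta=\theta$. In this case $X_j^*=X_j$, and (E2) gives
$$c_i(X_i^*)\le(\theta+2)\cdot c_i(X_j^*).$$

Thus the statement holds with ratio $\theta+2$ for every $\theta>2+2/\varepsilon$. There are finitely many allocations, so one of them works along a sequence of values of $\theta$ decreasing to $2+2/\varepsilon$. That allocation has ratio $4+2/\varepsilon$. ∎

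Combining the theorem with Lemma 2.4 gives the following.

**Corollary 4.4.** *Every factored, weakly lexicographic or personalized bi-valued instance with positive costs admits a $6$-EFX and PO allocation.*

For an arbitrary instance with positive costs, we may round each cost up to a power of $1+\varepsilon$ and apply Theorem 4.3. The resulting allocation is exactly PO for the rounded costs and $(1+\varepsilon)(4+2/\varepsilon)$-EFX for the original costs. It need not be exactly PO for the original costs.

## 5 Conclusion and Open Problems

We have shown that approximate EFX is compatible with exact Pareto optimality on separated instances, with a ratio independent of the number of agents and of the number and range of their cost values. The underlying equilibrium exists for all positive additive instances with $m>n\ge2$.

The main question left open is whether the dependence on $\varepsilon$ can be removed. In our construction, the obstacle is a market agent whose largest chore is slightly cheaper than a reserved chore. She may accept that reserved chore in return for giving up her largest chore and some small ones. Such a Pareto improvement can leave an outside agent with several chores, and our argument then gives no bound on her envy. Lemma 4.1 excludes exactly this exchange.

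It would also be interesting to find a polynomial-time algorithm for Corollary 4.4, and to determine whether its ratio can be lowered to $2$. Finally, the question of Lin, Wu and Zhou [9] on exact EFX for bi-valued chores remains open for five or more agents.
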